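\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[T1]{fontenc}

\title{A short computation of the Hochschild and cyclic homology\\ of Yang-Mills algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\YM}{\mathrm{YM}}
\newcommand{\ym}{\mathfrak{ym}}
\newcommand{\tym}{\mathfrak{tym}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}

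\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formulas of M. Movshev and of E. Herscovich and A. Solotar for the
Hochschild and cyclic homology of the Yang-Mills algebras $\YM(n)$, $n \geq 3$.
The derivations of the Lie algebra $\ym(n)$ are found by testing them in a harmonic oscillator
representation, and the passage to its enveloping algebra is reduced to the symmetric square.
No spectral sequence and no decomposition of $\so(n)$-modules is needed.
We also recover the Lie bracket of the first Hochschild cohomology group.
\end{abstract}

\section{Introduction}

The Hochschild cohomology of an algebra records its center, its infinitesimal symmetries and its
infinitesimal deformations. For Yang-Mills algebras these invariants are known, and so is the
cyclic homology, but the existing computations are long. In this article we obtain all of them in a
few pages.

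Let $k$ be an algebraically closed field of characteristic zero, $V(n)$ a vector space with basis
$x_1,\dots,x_n$, and $\f(n)$ the free Lie algebra on $V(n)$.
Following A. Connes and M. Dubois-Violette \cite{CD}, we put
\[
  \ym(n) = \f(n)/\langle r_1,\dots,r_n\rangle, \qquad
  r_j = \sum_{i=1}^n [x_i,[x_i,x_j]], \qquad
  \YM(n) = \U(\ym(n)),
\]
with the generators in degree $1$. If the $x_i$ are read as covariant derivatives on flat space,
the relations become the Yang-Mills equations.
For $n=2$ one gets the Heisenberg Lie algebra, whose homology is of a different nature and is
computed directly in the appendix of \cite{HS2}. We are concerned with $n \geq 3$.

This case was treated by M. Movshev \cite{Mov1,Mov2}, with the help of vector bundles on a quadric,
and then by E. Herscovich and A. Solotar \cite{HS2}, who gave a detailed algebraic proof.
We know of no other proof. Both start from the fact that the ideal $\tym(n)=[\ym(n),\ym(n)]$ is a
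free Lie algebra, on a space $W(n)$, and both go through three spectral sequences.
The hardest step is to find the kernel of one differential. In \cite{HS2} it requires the minimal
resolution of $W(n)$ over the symmetric algebra of $V(n)$, the groups
$\mathrm{Tor}_\bullet(W(n),W(n))$, and decompositions of $\so(n)$-modules which depend on $n$.
The purpose of all this work is the following statement.

\begin{introtheorem}
\label{thm:hh1}
Let $n \geq 3$. Then $\YM(n)$ has center $k$, and
\[ HH^1(\YM(n)) \simeq k \oplus V(n)[2] \oplus \Lambda^2(V(n)[1]), \]
the summands being the dilations, the translations and the rotations.
As a Lie algebra, $HH^1(\YM(n)) \simeq V(n) \rtimes (\so(n)\times k)$.
\end{introtheorem}

Poincar\'e duality and general properties of the cyclic homology of graded algebras then determine
all the other groups. With $\varphi$ the Euler function, set
\[ \chi(t) = -\sum_{l\geq 1}\frac{\varphi(l)}{l}\log(1-nt^l+nt^{3l}-t^{4l}). \]
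The main result, which is Theorem 1.1 of \cite{HS2}, is the following.

\begin{theorem}
\label{thm:main}
Let $n\geq 3$. The Hochschild homology of $\YM(n)$ has Hilbert series
\begin{align*}
 HH_i(\YM(n))(t) &= 0 \qquad (i \geq 4),\\
 HH_3(\YM(n))(t) &= t^4,\\
 HH_2(\YM(n))(t) &= \Big(\frac{n(n-1)}{2}+1\Big)t^4+nt^3,\\
 HH_1(\YM(n))(t) &= \chi(t)+\big(n(n-1)-1\big)t^4+2nt^3,\\
 HH_0(\YM(n))(t) &= \chi(t)+\Big(\frac{n(n-1)}{2}-1\Big)t^4+nt^3+1.
\end{align*}
The Hochschild cohomology vanishes in degrees $i \geq 4$, and
$HH^i(\YM(n))(t)=t^{-4}HH_{3-i}(\YM(n))(t)$ for $0\leq i\leq 3$.
The cyclic homology has Hilbert series
\begin{align*}
 HC_{4+2i}(\YM(n))(t) &= 1 \qquad (i \geq 0),\\
 HC_{3+2i}(\YM(n))(t) &= 0 \qquad (i \geq 0),\\
 HC_2(\YM(n))(t) &= 1+t^4,\\
 HC_1(\YM(n))(t) &= \frac{n(n-1)}{2}t^4+nt^3,\\
 HC_0(\YM(n))(t) &= \chi(t)+\Big(\frac{n(n-1)}{2}-1\Big)t^4+nt^3+1.
\end{align*}
\end{theorem}

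Two observations make the proof short.
The first is Lemma \ref{lem:osc}, which replaces the hard differential.
We let $\ym(n)$ act through the Weyl algebra, so that $\sum_i x_i^2$ becomes a harmonic oscillator,
and we compose a derivation of degree $d\geq 2$ with an explicit cocycle.
The cocycle equation then says that $2d$ times the relevant part of the derivation is zero.
The second is that the vanishing of $H^1(\ym(n),-)$ survives tensor products with nonnegatively
graded modules. Hence, among the symmetric powers $S^m\ym(n)$ with $m\geq2$, only the square has to
be examined.

Other ideas come from the earlier work. The freeness of $\tym(n)$ and the relation of $W(n)$ with
Maxwell's equations go back to Movshev and A. Schwarz \cite{MS} (see also \cite{HS1}).
Proposition \ref{prop:WW}, and the use of a nonzerodivisor to prove it, are due to Movshev
\cite{Mov1}. The three low degree obstructions in Sections \ref{sec:lie} and \ref{sec:hh1} occur in
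\cite{HS2} as values of differentials, and the deduction of Theorem \ref{thm:main} from
Theorem \ref{thm:hh1} follows \cite{Mov1,HS2}. We prove all of this below.
Apart from textbook material, we only quote the Koszul resolution of \cite{CD} and two general facts
on cyclic homology (Propositions \ref{prop:CD} and \ref{prop:cyclic}), which are also quoted in
\cite{HS2}.

\medskip

Section \ref{sec:gen} contains the cocycle equation and the lemma on tensor products.
In Section \ref{sec:W} we embed $W(n)$ in a free module over the coordinate ring of the null cone
and deduce a vanishing result. Section \ref{sec:lie} determines the derivations of $\ym(n)$, and
Section \ref{sec:hh1} those of $\YM(n)$, which gives Theorem \ref{thm:hh1}.
Theorem \ref{thm:main} is proved in Section \ref{sec:hc}.

Tensor products are over $k$ unless a ring is shown, and the indices of generators run from $1$ to
$n$. For a graded space $Y$ we write $Y[j]_d=Y_{d+j}$ and $Y(t)=\sum_d\dim(Y_d)t^d$.
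For $n$-tuples we write $u\cdot v=\sum_i u_iv_i$.

\section{Definition and homological properties}
\label{sec:gen}

In this section we set up the complexes and isolate the only formal tool that we shall need.

\subsection{Generalities}

From now on $n\geq3$ is fixed, and we abbreviate
\[
 V=V(n),\quad \g=\ym(n),\quad A=\YM(n),\quad \ft=\tym(n)=\g_{\geq2},\quad
 F_{ij}=[x_i,x_j],\quad q=\sum_i x_i^2 .
\]
The $F_{ij}$ with $i<j$ form a basis of $\g_2$, and $\g_3$ is the quotient of $\f(n)_3$ by the span
of the $r_j$. This span is stable under orthogonal and scalar matrices.
In particular, permutations and sign changes of the generators are automorphisms of $\g$, and
$\so(n)\times k$ acts on $\g$ by derivations.
For $2\leq m\leq n$, sending $x_i$ to $0$ for all $i>m$ defines a morphism $\g\to\ym(m)$.
We identify $\g/\ft$ with the abelian Lie algebra $V$.
The action of $x_i$ on a $\g$-module is also denoted by $\nabla_i$.

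\subsection{Homology and cohomology}

Let $L$ be the $n\times n$ matrix over $A$ with entries
\[ L_{ji}=\delta_{ij}\,q-2x_ix_j+x_jx_i . \]

\begin{proposition}[\cite{CD}, Thm. 1 and Eq. (9)]
\label{prop:CD}
The trivial left $A$-module has a graded free resolution
\begin{equation}
\label{eq:res}
 0\to A[-4]\to A[-3]^n\to A[-1]^n\to A\to k\to0,
\end{equation}
whose differentials are, from left to right, right multiplication by the row $(x_1,\dots,x_n)$,
by $L$, and by the column $(x_1,\dots,x_n)^T$.
In particular $A(t)=(1-nt+nt^3-t^4)^{-1}$.
\end{proposition}

The reference works over $\mathbb C$, but the complex is defined over $\mathbb Q$, so it is exact
over $k$ as well. It follows that, for a $\g$-module $Y$, the groups $H^\bullet(\g,Y)$ are computed
by the complex
\[ Y\longrightarrow Y^n\overset{L}{\longrightarrow} Y^n\longrightarrow Y, \]
with outer maps $b\mapsto(\nabla_jb)_j$ and $a\mapsto\sum_i\nabla_ia_i$.
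The antipode of $A$ sends $x_i$ to $-x_i$ and $L_{ji}$ to $L_{ij}$, so the same complex computes
$H_{3-\bullet}(\g,Y)$, up to signs and, if $Y$ is graded, a shift by $4$.
The Hochschild (co)homology of $A$ is the (co)homology of $\g$ with coefficients in the adjoint
module $A^{\ad}$ (\cite{CE}, Chap. XIII). Hence $HH^i(A)=HH_i(A)=0$ for $i\geq4$, and
\begin{equation}
\label{eq:duality}
 HH^i(A)\simeq HH_{3-i}(A)[4] \qquad (0\leq i\leq3).
\end{equation}
Symmetrization identifies $A^{\ad}$ with the symmetric algebra of $\g$ (\cite{Dix}, 2.4.10), so that
\begin{equation}
\label{eq:pbw}
 HH^i(A)\simeq\bigoplus_{m\geq0}H^i(\g,S^m\g).
\end{equation}

A \emph{cocycle} is a linear map $c:\g\to Y$ such that $c([u,v])=u\,c(v)-v\,c(u)$.
It extends to an $A$-linear map on the augmentation ideal $A_+$, that is,
\begin{equation}
\label{eq:fox}
 c(w)=\sum_jw_j\,c(x_j)\qquad\text{if } w=\sum_jw_jx_j\in\g,\quad w_j\in A .
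\end{equation}
We identify $c$ with the tuple $a_j=c(x_j)$. A tuple $a\in Y^n$ is a cocycle if and only if it
satisfies the linearized Yang-Mills equations
\begin{equation}
\label{eq:L}
 (La)_j=\sum_i\big(\nabla_i^2a_j-2\nabla_i\nabla_ja_i+\nabla_j\nabla_ia_i\big)=0
 \qquad(1\leq j\leq n).
\end{equation}
If $Y$ is graded, every cocycle is a sum of homogeneous ones, where $a$ has \emph{degree} $d$ if all
$a_j$ lie in $Y_{d+1}$. If $\ft$ acts trivially on $Y$, then \eqref{eq:L} reads
\begin{equation}
\label{eq:Lab}
 q\,a_j=x_j\sum_ix_ia_i ,
\end{equation}
whereas the cocycles of the abelian Lie algebra $V$ are the tuples with $x_ia_j=x_ja_i$.

\begin{lemma}
\label{lem:tensor}
Let $\h$ be $\g$ or $V$, let $i\in\{0,1\}$, and let $Y$ and $Z$ be $\NN_0$-graded $\h$-modules which
are finite dimensional in each degree.
\begin{itemize}
\item[(i)] Let $Y=Y^0\supseteq Y^1\supseteq\cdots$ be graded submodules, with $Y^p$ concentrated in
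degrees $\geq p$. If $H^i(\h,Y^p/Y^{p+1})=0$ for all $p$, then $H^i(\h,Y)=0$.
\item[(ii)] If $H^i(\h,Y)=0$, then $H^i(\h,Y\otimes Z)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) A homogeneous $i$-cocycle with values in $Y^p$ is cohomologous to one of the same degree with
values in $Y^{p+1}$. For large $p$ there are no nonzero cocycles of that degree with values in $Y^p$.

(ii) Apply (i) to the submodules $Y\otimes Z_{\geq p}$. Since $\h$ acts trivially on
$Z_{\geq p}/Z_{\geq p+1}$, the successive quotients are finite sums of shifted copies of $Y$.
\end{proof}

\section{The module $W(n)$}
\label{sec:W}

The adjoint action makes $W=W(n)=\ft/[\ft,\ft]$ a graded module over
$S=A/\ft A=k[x_1,\dots,x_n]$. We first describe it and then prove the vanishing result on which the
next two sections rest.

\subsection{A description of $W(n)$}

Put $R=S/(q)$. Since $n\geq3$, the polynomial $q$ is irreducible and $R$ is a domain.
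Let $x=(x_1,\dots,x_n)\in S^n$. The Koszul complex $(S\otimes\Lambda^\bullet k^n,\ x\wedge-)$
computes $H^\bullet(V,S)$, and its only cohomology is $S_0\otimes\Lambda^nk^n$.
We refer to this as \emph{Koszul exactness}. It gives $H^1(V,S)=H^2(V,S)=0$, so the sequence
$0\to S\overset{q}{\to}S\to R\to0$ shows that
\begin{equation}
\label{eq:H1R}
 H^1(V,R)=0 .
\end{equation}
Let $\iota$ be contraction with $x$. On $S^n$ we have $Lv=qv-(x\cdot v)x=\iota(x\wedge v)$.

Given $w\in\ft$, write $w=\sum_jw_jx_j$ in $A$, and let $\bar w\in S^n$ be the image of
$(w_1,\dots,w_n)$. By \eqref{eq:res}, $\bar w$ is well defined modulo $LS^n$.
As $x\wedge Lv=q\,x\wedge v$, we may define
\[ \Phi(w)=x\wedge\bar w\ \in\ E:=R\otimes\Lambda^2k^n . \]

\begin{proposition}
\label{prop:W}
\leavevmode
\begin{itemize}
\item[(i)] The Lie algebra $\ft$ is free on any graded complement of $[\ft,\ft]$.
\item[(ii)] The map $\Phi$ induces an injective $S$-linear map $W\to E$. In particular $qW=0$, and
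$W$ is a torsion-free $R$-module.
\item[(iii)] For $d\geq2$, we have
$\Phi(\g_d)=\{b\in R_d\otimes\Lambda^2k^n : x\wedge b=0,\ \iota b=0\}$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) The algebra $A$ is free over $\U(\ft)$. Applying $k\otimes_{\U(\ft)}-$ to \eqref{eq:res}, we see
that $H_\bullet(\ft,k)$ is the homology of
\[ S\xrightarrow{\ s\mapsto sx\ }S^n\xrightarrow{\ L\ }S^n\xrightarrow{\ v\mapsto x\cdot v\ }S . \]
If $Lv=0$, then $x\wedge v=0$, so $v\in Sx$. Thus $H_2(\ft,k)=0$.
Let $\f$ be the free Lie algebra on a graded complement of $[\ft,\ft]$, and let
$\mathfrak r\subseteq[\f,\f]$ be the kernel of the surjection $\f\to\ft$.
Hopf's formula gives $\mathfrak r/[\f,\mathfrak r]=H_2(\ft,k)=0$, and since the grading is positive,
$\mathfrak r=0$.

(ii) The same complex gives
\[
 W=H_1(\ft,k)\simeq\ker\big(A_+/\ft A_+\to A/\ft A\big)\simeq\{v\in S^n: x\cdot v=0\}/LS^n .
\]
The first isomorphism is induced by the inclusion $\ft\subseteq A_+$, so the composite is
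$w\mapsto\bar w$. It is $S$-linear because $[x_i,w]=x_iw-wx_i$ and $w$ maps to $0$ in $S$.
Suppose that $x\cdot v=0$ and $x\wedge v=q\eta$. Then $x\wedge\eta=0$, so $\eta=x\wedge u$ by Koszul
exactness. Applying $\iota$ we get $qv=qLu$, that is, $v=Lu$. This proves injectivity.

(iii) If $x\cdot v=0$, then $\iota(x\wedge v)=qv$, so the image of $\Phi$ satisfies both equations.
Conversely, let $b$ satisfy them, and lift it to $\tilde b\in S_d\otimes\Lambda^2k^n$.
Then $x\wedge\tilde b=q\gamma$, where $x\wedge\gamma=0$ and $\gamma$ has coefficients of degree
$d-1>0$. By Koszul exactness, $\gamma=x\wedge\eta$, and then $\tilde b-q\eta=x\wedge v$ for some
$v\in S_{d-1}^n$. The equation $\iota b=0$ says that $q$ divides $(x\cdot v)x$, so $x\cdot v=qs$
with $s\in S$. Now $v'=v-sx$ satisfies $x\cdot v'=0$, and $x\wedge v'$ lifts $b$.
\end{proof}

\begin{corollary}
\label{cor:center}
The center of $A$ is $k$.
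\end{corollary}
\begin{proof}
The center of $\g$ is graded. It meets $V$ trivially because the $F_{ij}$, $i<j$, are linearly
independent, and it meets $\ft$ trivially because $\ft$ is free of rank greater than one.
So $H^0(\g,\g)=0$. By Lemma \ref{lem:tensor}, the modules $S^m\g\subseteq\g^{\otimes m}$ have no
nonzero invariants for $m\geq1$, and we conclude by \eqref{eq:pbw}.
\end{proof}

\subsection{Homological properties of $W(n)$}

\begin{proposition}
\label{prop:WW}
We have $H^1(\g,W\otimes W)=0$.
\end{proposition}
\begin{proof}
The module $W\otimes W$ embeds in the free $R\otimes R$-module $E\otimes E$, on which $x_i$ acts by
$x_i\otimes1+1\otimes x_i$. Hence $q$ acts by the nonzero element $2\sum_ix_i\otimes x_i$.
Since $k$ is algebraically closed, $R\otimes R$ is a domain, so $q$ is injective on $W\otimes W$.

If $a$ is a cocycle, then \eqref{eq:Lab} gives $q(x_ia_j-x_ja_i)=0$, so $a$ is a cocycle of $V$.
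It therefore suffices to show that the middle term of the exact sequence
\[ H^0(V,W\otimes(E/W))\to H^1(V,W\otimes W)\to H^1(V,W\otimes E) \]
vanishes. We have $H^0(V,W)=0$ because $W$ is torsion-free, and $H^1(V,E)=0$ by \eqref{eq:H1R}.
So both ends vanish by Lemma \ref{lem:tensor}(ii).
\end{proof}

\begin{corollary}
\label{cor:vanish}
We have $H^1(\g,[\ft,\ft])=0$ and $H^1(\g,S^2\ft)=0$.
\end{corollary}
\begin{proof}
Let $I$ be the augmentation ideal of $\U(\ft)$, with the adjoint action of $\g$.
As $\ft$ is free, multiplication induces isomorphisms of $\g$-modules
$W^{\otimes p}\simeq I^p/I^{p+1}$. The proposition and both parts of Lemma \ref{lem:tensor} give
$H^1(\g,I^2)=0$. Finally, $\ft\cap I^2=[\ft,\ft]$, so symmetrization yields a decomposition of
$\g$-modules $I^2\simeq[\ft,\ft]\oplus\bigoplus_{m\geq2}S^m\ft$.
\end{proof}

\section{The cohomology $H^1(\ym(n),\ym(n))$}
\label{sec:lie}

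The cocycles with values in $\g$ are the derivations of $\g$. In this section we determine them.

\subsection{The oscillator representation}

The following lemma is the main step of the article.

\begin{lemma}
\label{lem:osc}
Let $D$ be a derivation of $\g$ of degree $d\geq2$, and put $a_i=D(x_i)$.
Then $x_i\Phi(a_j)=x_j\Phi(a_i)$ for all $i,j$.
\end{lemma}
\begin{proof}
Write $a_i=\sum_ja_{ij}x_j$ with $a_{ij}\in A_d$, and let $P_{ij}\in S_d$ be the image of $a_{ij}$.
Since $a_i\in\ft$, we have $\sum_jP_{ij}x_j=0$. Fix a nonzero $p\in k^n$ with $p\cdot p=0$.
We claim that
\begin{equation}
\label{eq:claim}
 \sum_{i,j}f_i\,P_{ij}(p)\,e_j=0\qquad\text{for all } e,f\in p^\perp .
\end{equation}
This implies the lemma. Indeed, let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of $k^n$,
and take $f=p_i\epsilon_j-p_j\epsilon_i$ and $e=p_l\epsilon_m-p_m\epsilon_l$.
Then \eqref{eq:claim} says that the coefficient of $\epsilon_l\wedge\epsilon_m$ in
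$x_i\Phi(a_j)-x_j\Phi(a_i)$ vanishes at $p$. As $p$ is arbitrary, this coefficient is zero in $R$ by
the Nullstellensatz.

To prove the claim we may assume that $f\notin kp$, since such vectors span $p^\perp$.
Choose $p'\in k^n$ with $p\cdot p'=1$ and $f\cdot p'=0$. After adding a multiple of $p$ to $p'$, we
also have $p'\cdot p'=0$. Adding a multiple of $p$ to $e$ does not change the sum in
\eqref{eq:claim}, so we may assume that $e\cdot p'=0$ as well.

Let $Y$ be the vector space with basis the symbols $y^{m-1/2}$, $m\in\ZZ$, and let $x_i$ act on it by
\[ \nabla_i=p_i\,y+p'_i\,\frac{d}{dy}. \]
The commutators of these operators are scalars. Hence $Y$ is a $\g$-module on which $\g_{\geq3}$
acts by zero. The element $q$ acts by $2y\frac{d}{dy}+1$, that is,
\begin{equation}
\label{eq:eigen}
 q\,y^{m-1/2}=2m\,y^{m-1/2}.
\end{equation}
Moreover $\sum_ie_i\nabla_i=\sum_if_i\nabla_i=0$. Therefore, as operators on $Y$,
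\begin{equation}
\label{eq:transverse}
 \sum_iL_{ji}e_i=e_j\,q,\qquad\sum_jf_jL_{ji}=f_i\,q .
\end{equation}

By the first identity in \eqref{eq:transverse} and by \eqref{eq:eigen} for $m=0$, the formula
$c(x_j)=e_j\,y^{-1/2}$ defines a cocycle $c:\g\to Y$.
Since $D(\g)\subseteq\g_{\geq3}$ acts by zero, we have
\[ cD([u,v])=c([Du,v])+c([u,Dv])=u\,cD(v)-v\,cD(u), \]
so $cD$ is a cocycle too. Multiply its $j$-th equation \eqref{eq:L} by $f_j$ and sum over $j$.
By the second identity in \eqref{eq:transverse} and by \eqref{eq:fox}, we get
\[ 0=q\sum_if_i\,c(a_i)=q\sum_{i,j}f_i\,e_j\,a_{ij}\,y^{-1/2}. \]
When a product of $d$ operators $\nabla_i$ is applied to $y^{-1/2}$, the only way to reach
$y^{d-1/2}$ is to take the term $p_iy$ from each factor. So the coefficient of $y^{d-1/2}$ in
$a_{ij}\,y^{-1/2}$ is $P_{ij}(p)$. By \eqref{eq:eigen}, the coefficient of $y^{d-1/2}$ in the last
display is $2d\sum_{i,j}f_iP_{ij}(p)e_j$, and the claim follows.
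\end{proof}

\begin{remark}
The operators $\nabla_i$ have constant curvature, and \eqref{eq:eigen} is an algebraic form of the
classical computation of the Landau levels in a constant magnetic field.
The commutator with $q$ acts on the $\nabla_i$ as an infinitesimal rotation of the plane spanned by
$p$ and $p'$. This may be compared with \cite{HS2}, Subsection 4.2, where the action of $\so(n)$
appears at the end of the computation of the differential.
\end{remark}

\subsection{The derivations of $\ym(n)$}

\begin{proposition}
\label{prop:der}
The derivations of $\g$ of degree $0$ are those given by $\so(n)\times k$, and every derivation of
positive degree is inner. Hence $H^1(\g,\g)\simeq\so(n)\times k$, concentrated in degree $0$.
\end{proposition}
\begin{proof}
Let $D$ be a derivation of degree $d$, and put $a_j=D(x_j)\in\g_{d+1}$. If $d<0$, then $D=0$.

\emph{The case $d\geq2$.}
By Lemma \ref{lem:osc} and \eqref{eq:H1R}, there is $b\in R_d\otimes\Lambda^2k^n$ such that
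$\Phi(a_j)=x_jb$ for all $j$. Since $R$ is a domain, $b$ inherits from $x_1b$ the equations of
Proposition \ref{prop:W}(iii). So $b=\Phi(w)$ for some $w\in\g_d$, and
$a_j-[x_j,w]\in[\ft,\ft]$ by Proposition \ref{prop:W}(ii).
Thus $D+\ad(w)$ is a cocycle with values in $[\ft,\ft]$, and it is inner by
Corollary \ref{cor:vanish}.

\emph{The case $d=1$.}
Read \eqref{eq:Lab} in $W$. Since $qW=0$ and $W$ is torsion-free, $\sum_i[x_i,a_i]$ vanishes in
$W_3=\g_3$. In the free Lie algebra, this element is therefore equal to $\sum_i[x_i,[x_i,v]]$ for
some $v\in V$. Replacing $D$ by $D+\ad(v)$, we may assume that $\sum_i[x_i,a_i]=0$ in the tensor
algebra. Write $a_i=\sum_{j,l}c_{ijl}x_jx_l$ with $c_{ijl}=-c_{ilj}$.
The last equation says that $c_{ijl}=c_{lij}$, so $c$ is alternating.

Suppose that $c\neq0$. After permuting the generators and rescaling $D$, we have $c_{123}=1$.
Composing $D$ with $\g\to\ym(3)$, we obtain a cocycle with values in $\ym(3)$ whose first three
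entries are $a_1=F_{23}$, $a_2=F_{31}$, $a_3=F_{12}$. On this module $\nabla_i=0$ for $i>3$.
The third equation \eqref{eq:L} can be written
\[ \sum_i\nabla_i^2a_3-2\sum_i[F_{i3},a_i]-\nabla_3\sum_i\nabla_ia_i=0 . \]
The last sum is zero, and the middle sum is $2[F_{13},F_{23}]$.
By the Leibniz rule and the relations $r_1=r_2=0$, the first sum is
$2\sum_i[F_{i1},F_{i2}]=2[F_{13},F_{23}]$.
Hence $[F_{13},F_{23}]=0$, which contradicts the freeness of $\tym(3)$. So $c=0$.

\emph{The case $d=0$.}
Here $D$ induces a derivation of $S$ and an operator on $W$, with $D(sw)=D(s)w+sD(w)$.
From $qW=0$ we get $D(q)W=0$. As $W$ is a nonzero torsion-free $R$-module, $D(q)\in kq$.
This means that the matrix of $D|_V$ has scalar symmetric part.
\end{proof}

\section{Computation of $HH^1(\YM(n))$}
\label{sec:hh1}

It remains to treat the summands of \eqref{eq:pbw} with $m\geq2$, and they are all controlled by the
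first one. In this section products are taken in the symmetric algebra $S(\g)$, on which the
$\nabla_i$ act as derivations.

\begin{proposition}
\label{prop:S2}
We have $H^1(\g,S^2\g)=0$.
\end{proposition}
\begin{proof}
Let $a$ be a cocycle of degree $d$. Since $S^2\g$ lives in degrees $\geq2$, we may assume that
$d\geq1$. If $d\geq2$, then the $a_j$ lie in the submodule $\g\ft$, and
$\g\ft/S^2\ft\simeq(\g/\ft)\otimes\ft$ is a sum of $n$ copies of $\ft$.
So the image of $a$ in this quotient consists of $n$ derivations of degree $d-1$.
They are inner by Proposition \ref{prop:der}, whence
\begin{equation}
\label{eq:shape}
 a_j\equiv\sum_lx_l\,[x_j,w_l]\pmod{S^2\ft},\qquad\text{with } w_l\in\g_{d-1}.
\end{equation}

\emph{The case $d\geq3$.}
Here $w_l\in\ft$, so the cocycle $a_j-\nabla_j(\sum_lx_lw_l)$ takes values in $S^2\ft$.
It is a coboundary by Corollary \ref{cor:vanish}.

\emph{The case $d=2$.}
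Since $S^2\ft$ vanishes in degree $3$, \eqref{eq:shape} says that
$a_j=\sum_{l,m}c_{lm}\,x_lF_{jm}$ for some scalars $c_{lm}$.
Subtracting multiples of the coboundaries $\nabla_j(x_lx_m)=x_lF_{jm}+x_mF_{jl}$, we may assume that
$c_{lm}=0$ unless $l<m$. The group of sign changes $\sigma\in\{\pm1\}^n$ acts on tuples by
$(a_j)_j\mapsto(\sigma_j\,\sigma(a_j))_j$, and it preserves cocycles.
It multiplies $(x_lF_{jm})_j$ by $\sigma_l\sigma_m$, and these characters are pairwise distinct for
$l<m$. Hence, if some $c_{lm}\neq0$, then $(x_lF_{jm})_j$ is itself a cocycle.

By symmetry, it is enough to show that $a_j=x_1F_{j2}$ is not a cocycle.
Expand \eqref{eq:L} by the Leibniz rule. Since $\sum_i\nabla_i^2$ kills $x_1$ and $x_2$, and
$(F_{j2})_j$ is a cocycle, what remains is
\[
 (La)_j=\sum_iF_{i1}\,(2\nabla_i\nabla_j-\nabla_j\nabla_i)(x_2)
       -\sum_iF_{i2}\,(2\nabla_i\nabla_j-\nabla_j\nabla_i)(x_1)\ \in\ \g_2\g_3\simeq\g_2\otimes\g_3 .
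\]
For $j=2$, the coefficient of the basis element $F_{31}$ of $\g_2$ is $[x_2,[x_2,x_3]]$.
This is nonzero in $\g_3$. Indeed, among the relations only $r_3$ has odd degree in $x_3$, and $r_3$
also contains the term $[x_1,[x_1,x_3]]$.

\emph{The case $d=1$.}
Here the $a_j$ are quadratic forms in $x_1,\dots,x_n$.
Let $\partial_l$ be the derivation of $S(\g)$ with $\partial_lx_i=\delta_{il}$ and $\partial_l\ft=0$.
It commutes with the $\nabla_i$, as one checks on $\g$.
So $(\partial_la_j)_j$ is a derivation of $\g$ of degree $0$, and Proposition \ref{prop:der} gives
scalars $\lambda_l$ such that
\begin{equation}
\label{eq:conformal}
 \partial_l(\partial_ia_j+\partial_ja_i)=\lambda_l\,\delta_{ij}.
\end{equation}
Project $a$ to $S(\ym(2))=k[x_1,x_2,z]$, where $z=F_{12}$.
There $\nabla_1=z\partial_2$, $\nabla_2=-z\partial_1$, and $\nabla_i=0$ for $i\geq3$.
The second equation \eqref{eq:L} becomes
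\[ 0=\nabla_1(\nabla_1a_2-\nabla_2a_1)=z^2\,\partial_2(\partial_2a_2+\partial_1a_1)=\lambda_2z^2 . \]
Thus $\lambda_2=0$, and by symmetry all the $\lambda_l$ vanish.
By \eqref{eq:conformal}, the tensor $\partial_l\partial_ia_j$ is antisymmetric in $i,j$.
It is also symmetric in $l,i$, so it is zero, and $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hh1}]
The center was found in Corollary \ref{cor:center}.
For $m\geq2$, the module $S^m\g$ is a direct summand of $S^2\g\otimes\g^{\otimes(m-2)}$.
Hence $H^1(\g,S^m\g)=0$, by Proposition \ref{prop:S2} and Lemma \ref{lem:tensor}(ii).
By \eqref{eq:pbw},
\[ HH^1(A)\simeq H^1(\g,k)\oplus H^1(\g,\g). \]
The first summand has as a basis the $n$ translations $x_j\mapsto\delta_{ij}$, of degree $-1$.
The second is $\so(n)\times k$, in degree $0$, by Proposition \ref{prop:der}.
Thus every class has a unique representative of the form $x_j\mapsto v_j+\sum_ic_{ij}x_i$, where
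$v\in k^n$ and the matrix $(c_{ij})$ has scalar symmetric part.
These derivations form a Lie subalgebra of $\mathrm{Der}(A)$ isomorphic to
$V\rtimes(\so(n)\times k)$.
\end{proof}

\section{Hochschild and cyclic homology of $\YM(n)$}
\label{sec:hc}

\subsection{Generalities}

Let $B$ be an $\NN_0$-graded algebra with $B_0=k$, finite dimensional in each degree.
Its reduced homology groups are $\overline{HH}_i(B)=HH_i(B)/HH_i(k)$ and
$\overline{HC}_i(B)=HC_i(B)/HC_i(k)$.
Recall that $HH_i(k)$ is $k$ for $i=0$, that $HC_i(k)$ is $k$ for even $i\geq0$, and that these
groups vanish otherwise. We shall use the following two facts, valid in characteristic zero.

\begin{proposition}
\label{prop:cyclic}
\leavevmode
\begin{itemize}
\item[(i)] \textup{(\cite{Good}; see \cite{Wei}, Thm. 9.9.1.)}
For every $i\geq0$ there is an exact sequence of graded vector spaces
\[ 0\to\overline{HC}_{i-1}(B)\to\overline{HH}_i(B)\to\overline{HC}_i(B)\to0 . \]
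\item[(ii)] \textup{(\cite{Ig}, Thm. 3.5.)} We have
\[ \sum_{i\geq0}(-1)^i\,\overline{HC}_i(B)(t)=\sum_{l\geq1}\frac{\varphi(l)}{l}\log B(t^l). \]
\end{itemize}
\end{proposition}

\subsection{Proof of Theorem \ref{thm:main}}

The vanishing of Hochschild (co)homology in degrees $\geq4$ and the duality \eqref{eq:duality} were
obtained in Section \ref{sec:gen}. Together with Theorem \ref{thm:hh1}, the duality gives
\[ HH_3(A)(t)=t^4,\qquad HH_2(A)(t)=\Big(\binom n2+1\Big)t^4+nt^3 . \]
By Proposition \ref{prop:cyclic}(i), we have $\overline{HC}_i(A)=0$ for $i\geq3$, and then
\[
 \overline{HC}_2(A)(t)=HH_3(A)(t)=t^4,\qquad
 \overline{HC}_1(A)(t)=HH_2(A)(t)-t^4=\binom n2t^4+nt^3 .
\]
For $B=A$, the right-hand side of Proposition \ref{prop:cyclic}(ii) is $\chi(t)$, by
Proposition \ref{prop:CD}. Therefore
\begin{align*}
 \overline{HH}_0(A)(t)=\overline{HC}_0(A)(t)
  &=\chi(t)+\overline{HC}_1(A)(t)-\overline{HC}_2(A)(t)
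   =\chi(t)+\Big(\binom n2-1\Big)t^4+nt^3,\\
 HH_1(A)(t)&=\overline{HC}_0(A)(t)+\overline{HC}_1(A)(t)
   =\chi(t)+\big(n(n-1)-1\big)t^4+2nt^3 .
\end{align*}
Adding the homology of $k$ to the reduced groups gives all the formulas of the theorem. \qed

\end{document}
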